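# Optimal denominators for PA degrees and cohesiveness in the Weihrauch lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka, Hendtlass and Kreuzer proved that $\mathsf{PA}\equiv_W(\mathsf C_{\mathbb N}'\to\mathsf{WKL})$ and $\mathsf{COH}\equiv_W(\lim\to\mathsf{WKL}')$. We prove that both denominators are optimal. Every number-valued problem $f$ with $\mathsf{PA}\equiv_W(f\to\mathsf{WKL})$ computes $\mathsf C_{\mathbb N}'$ relative to any oracle of PA degree, and no other oracle suffices in general. Every problem $f$ with $\mathsf{WKL}'\le_W f*\mathsf{COH}$ computes $\lim$ relative to $\emptyset''$. We also show that converting $k$-valued diagonally non-computable functions into $m$-valued ones requires exactly $\lceil\log_m k\rceil$ learners.

## 1. Known and new results

A problem is *first-order* if its solutions are natural numbers. We write $\le_W^z$ for Weihrauch reducibility relative to an oracle $z$. Continuous reducibility, $\le_W^c$, means $\le_W^z$ for some $z$. The implication $f\to g$ is the least degree $h$ with $g\le_W f*h$ [4]. It is defined in the same way in the continuous degrees.

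### Known results

Brattka, Hendtlass and Kreuzer [3, Theorem 6.7 and Corollary 14.9] proved

$$\mathsf{PA}\equiv_W(\mathsf C_{\mathbb N}'\to\mathsf{WKL}),\qquad \mathsf{COH}\equiv_W(\lim\to\mathsf{WKL}').$$

They noted that higher jumps of $\mathsf C_{\mathbb N}$ also work in the first formula, and deduced $\mathsf{DNC}_2\le_W\mathsf C_{\mathbb N}'*\mathsf{DNC}_k$. They left open whether $\mathsf C_{\mathbb N}$ suffices.

A negative answer for $\mathsf C_{\mathbb N}$ already follows from work of Higuchi and Kihara [6]. Sharpening theorems of Friedberg and Jockusch [7], they showed that an index of a $\mathsf{DNC}_2$ function can be learned from a $\mathsf{DNC}_3$ function by a team of two learners, but not by one. In Kuyper's terminology, this reduction has uniformity exactly 2 [9]. Dorais, Hirst and Shafer [5] showed that the conversion for arbitrary $k$ is provable from $\Sigma^0_2$ induction but not from $\Sigma^0_2$ bounding. For the related problem of finding an index of a computable sequence, Brattka [1] proved continuous equivalence with $\mathsf C_{\mathbb N}$.

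To my knowledge, these are the best previous results. They exclude particular weak denominators. The theorems below give matching lower bounds for all denominators at once.

### New results

**Theorem A.** *Let $f$ be first-order.*

1. *If $\mathsf{PA}\equiv_W(f\to\mathsf{WKL})$, then $\mathsf C_{\mathbb N}'\le_W^z f$ for every $z$ of PA degree. Moreover, $\mathsf C_{\mathbb N}'\le_W f*\mathsf{WKL}$.*
2. *The oracle is optimal: for some such $f$, the reduction $\mathsf C_{\mathbb N}'\le_W^z f$ holds only when $z$ has PA degree.*
3. *In the continuous Weihrauch degrees,*
$$\mathsf{PA}\equiv_W^c(f\to\mathsf{WKL})\iff \mathsf C_{\mathbb N}'\le_W^c f.$$

The full strength of $\mathsf C_{\mathbb N}'$ is needed even for one fixed computable tree, although the exact oracle then changes. For $q$ of PA degree, let
$$\mathsf{Ind}_0(q)=\{e:\Phi_e^q\in\mathsf{DNC}_2(\emptyset)\}.$$

**Theorem B.** *We have $\mathsf{Ind}_0\le_W\mathsf C_{\mathbb N}'$. Moreover, $\mathsf C_{\mathbb N}'\le_W^z\mathsf{Ind}_0$ if and only if $z\ge_T\emptyset''$.*

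For cohesiveness, no restriction on $f$ is needed.

**Theorem C.** *For every problem $f$, if $\lim\le_W f*\mathsf{COH}$, then $\lim\le_W^{\emptyset''}f$. This applies in particular when $\mathsf{COH}\equiv_W(f\to\mathsf{WKL}')$. Moreover,*
$$\mathsf{WKL}'\le_W^c f*\mathsf{COH}\iff\lim\le_W^c f.$$

Call $t$ a *settling time* of a sequence $x$ if $x(s)\ge\liminf x$ for all $s\ge t$. Let $\mathsf S_r$ be the problem of finding $\liminf x$ and a settling time, given $x\in\{0,\dots,r-1\}^{\mathbb N}$.

A *learner* is a function $\lambda$ from finite strings to numbers. It *converges to $e$ on $g$* if $\lambda(g{\restriction}s)=e$ for almost all $s$.

**Theorem D.** *Let $k,m\ge2$ and $r=\lceil\log_m k\rceil$.*

1. *We have $\mathsf{DNC}_m\le_W\mathsf S_r*\mathsf{DNC}_k$. If $f$ is first-order and $\mathsf{DNC}_m\le_W f*\mathsf{DNC}_k$, then $\mathsf S_r\le_W^{\emptyset'}\mathsf C_{\mathbb N}*f$.*
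2. *For $l\ge1$, the following are equivalent:*
   - *(a) $k\le m^l$;*
   - *(b) $\mathsf{DNC}_m\le_W\mathsf S_l*\mathsf{DNC}_k$;*
   - *(c) there are $l$ computable learners such that, on every $g\in\mathsf{DNC}_k(\emptyset)$, one of them converges to an $e$ with $\Phi_e^g\in\mathsf{DNC}_m(\emptyset)$;*
   - *(d) statement (c) holds with arbitrary learners.*

Taking $m=2$ gives a strict chain of quotients:
$$\mathsf{WKL}\equiv_W(\mathsf S_1\to\mathsf{WKL})>_W(\mathsf S_2\to\mathsf{WKL})>_W\cdots>_W\mathsf{PA}.$$
I do not claim that the oracles in Theorems C and D are optimal.

## 2. Preliminaries

We use the standard normal form for compositional products [4]. The relation $h\le_W^z f*g$ holds exactly when there are $z$-computable maps $K_0,K_1,H$ such that, for every $x\in\operatorname{dom}h$:

- $K_0(x)\in\operatorname{dom}g$;
- $K_1(x,u)\in\operatorname{dom}f$ for all $u\in g(K_0(x))$;
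- $H(x,u,v)\in h(x)$ for all such $u$ and all $v\in f(K_1(x,u))$.

Write $J^p(n)=\Phi_n^p(n)$ and $J=J^\emptyset$. The expression $J^p(n)\ne b$ includes divergence. The set $\mathsf{DNC}_k(p)$ consists of the $g\in k^{\mathbb N}$ with $J^p(n)\ne g(n)$ for all $n$. We have $\mathsf{DNC}_2\equiv_W\mathsf{WKL}$ [3].

Write $q\gg p$ if $q$ computes a member of $\mathsf{DNC}_2(p)$. On names of degrees, $\mathsf{PA}(p)=\{q:q\gg p\}$. If $q\gg p\ge_T p_0$, then $q\gg p_0$.

The problem $\mathsf{COH}$ asks, given a sequence of sets $(R_i)$, for an infinite set that is almost contained in $R_i$ or in its complement, for each $i$.

By [2, Theorem 9.4], $\mathsf C_{\mathbb N}'$ is equivalent to finding a number that occurs infinitely often in a sequence that has one. It therefore finds a member of any nonempty set of numbers that is uniformly $\Pi^0_2$ in the input.

Let $\mathsf{LI}(x)=\liminf x$, defined on those $x\in\mathbb N^{\mathbb N}$ for which this is finite. Then
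$$\mathsf{LI}\equiv_W\mathsf C_{\mathbb N}'.$$
Indeed, $\liminf x$ occurs infinitely often in $x$. Conversely, "$i$ occurs infinitely often and $x(s)\ge i$ for all $s\ge t$" is a $\Pi^0_2$ property of $(i,t)$. This also shows $\mathsf S_r\le_W\mathsf C_{\mathbb N}'$.

For $q\gg p$, define
$$\mathsf{Ind}(p,q)=\{e:\Phi_e^{p\oplus q}\in\mathsf{DNC}_2(p)\}.$$
Both $\mathsf{Ind}$ and $\mathsf{Ind}_0$ have uniformly $\Pi^0_2$ solution sets, so both reduce to $\mathsf C_{\mathbb N}'$.

**Lemma 1.** *For first-order $f$, the following are equivalent:*

- *(i) $\mathsf{PA}\equiv_W(f\to\mathsf{WKL})$;*
- *(ii) $\mathsf{DNC}_2\le_W f*\mathsf{PA}$;*
- *(iii) $\mathsf{Ind}\le_W f$.*

*Proof.* Each of (i) and (iii) immediately implies (ii).

Assume (ii), with witnesses $K_0,K_1,H$. If $q\gg p$, then $q\in\mathsf{PA}(K_0(p))$. So every $v\in f(K_1(p,q))$ satisfies $H(p,q,v)\in\mathsf{DNC}_2(p)$. As $v$ is a number, the s-m-n theorem turns it into a member of $\mathsf{Ind}(p,q)$. This proves (iii).

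For (i), it remains to prove minimality, which follows as in [3]. Suppose $K_0,K_1,H$ witness $\mathsf{DNC}_2\le_W f*h$. For every $u\in h(K_0(p))$, some number $v$ has $H(p,u,v)\in\mathsf{DNC}_2(p)$. Hence $p\oplus u\gg p$, and $\mathsf{PA}\le_W h$. ∎

## 3. Proof of Theorem A

The main step is the following.

**Proposition 2.** *Let $x\in\operatorname{dom}\mathsf{LI}$, $d\in\mathsf{DNC}_2(\emptyset)$ and $q=x\oplus d$. Uniformly in $q$, one can compute $p\in2^{\mathbb N}$ such that $q\gg p$ and $\liminf x$ is uniformly computable from $q$ and any $e\in\mathsf{Ind}(p,q)$.*

We reserve positions of $p$ for diagonalizing against indices later. At the same time, we must commit to the values of a $\mathsf{DNC}_2(p)$ function. A game makes these two tasks compatible.

### 3.1 Safe strings

A *condition* is a pair $c=(F,P)$, given by indices, where $F\subseteq\mathbb N$ is infinite and computable and $P\subseteq2^{\mathbb N}$ is a $\Pi^0_1$ class.

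Starting from a binary string $\sigma$, two players choose the remaining bits of a sequence $y\succ\sigma$ in order. Coder chooses $y(t)$ if $t\in F$, and Keeper chooses it otherwise. Keeper wins if $y\in P$. Call $\sigma$ *$c$-safe* if Keeper has a winning strategy.

**Lemma 3.**

- *(a) Safety is a $\Pi^0_1$ property, uniformly in $\sigma$ and $c$. From an unsafe string, Coder has a winning strategy.*
- *(b) A safe $\sigma$ has an extension in $P$. At least one of $\sigma0,\sigma1$ is safe, and both are safe if $|\sigma|\in F$.*
- *(c) Let $(F^0,P^0)$ and $(F^1,P^1)$ be conditions with $F=F^0\sqcup F^1$ and $P=P^0\cup P^1$. Every $(F,P)$-safe string is $(F^b,P^b)$-safe for some $b<2$.*

*Proof.* Write $P=[T]$ with $T$ a computable tree. Generate a set $U$ of strings by three rules:

- include every string outside $T$;
- include $\sigma$ if both of its immediate successors are included;
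- include $\sigma$ if $|\sigma|\in F$ and one of its immediate successors is included.

The set $U$ is uniformly c.e. From a string in $U$, Coder wins, by induction on its generation. From a string outside $U$, Keeper wins by staying outside $U$. This gives (a) and (b).

If (c) failed, Coder would have winning strategies for both smaller games. Play the first on $F^0$, the second on $F^1$, and Keeper's winning strategy for $(F,P)$ outside $F$. The result lies in $P\setminus(P^0\cup P^1)$, which is empty. ∎

The argument for (c) is the one behind Mycielski's game ideals [10].

Given two $\Pi^0_1$ sentences, at least one of them true, $d$ uniformly selects a true one. To do so, choose $n$ such that $J(n)$ is the number, 0 or 1, of the first sentence found to be false, and select sentence $d(n)$. Thus $d$ can make the choices in (b) and (c).

### 3.2 The construction

The state of the construction consists of:

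- a string $\sigma$, which will be an initial segment of $p$;
- conditions $c_j=(F_j,P_j)$ at *levels* $j=0,\dots,h$;
- at each level $j\ge1$, a uniformly computable sequence $(R_{j,e})_{e\in\mathbb N}$ of disjoint infinite sets, called *traps*;
- a finite set of *dead* indices.

With each trap we effectively associate a number $n_{j,e}$. The computation $J^y(n_{j,e})$ reads the bits of $y$ along $R_{j,e}$ and outputs the bit it reads immediately after the first 1. It diverges if it never reads a 1.

We maintain three invariants.

- **(I1)** The string $\sigma$ is $c_j$-safe for every $j\le h$.
- **(I2)** For $j\ge1$, we have $F_j\subseteq F_{j-1}$ and $R_{j,e}\subseteq F_{j-1}\setminus F_j$.
- **(I3)** For $j\ge1$, every $y\in P_j$ is zero on all traps of level $j$, and every initial segment of $y$ of length at least $|\sigma|$ is $c_{j-1}$-safe.

These imply that all current traps are pairwise disjoint and that $\sigma$ has no 1 on any of them. They also imply that a $c_j$-safe extension of $\sigma$ is safe at every lower level.

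Initially $\sigma$ is empty, $h=0$, $c_0=(\mathbb N,2^{\mathbb N})$, and no index is dead.

At the start of stage $s$, an index $e\le s$ is *exposed at level $j$*, where $1\le j\le h$, if $\Phi_e^{\sigma\oplus q}(n_{j,e})$ halts within $s$ steps with value 0 or 1, without querying beyond the end of $\sigma$. It *demands attention at level $j$* if, in addition, it is not dead and $x(t)<j$ for some $t$ with $e\le t\le s$.

Stage $s$ has four steps.

**Step 1: choose a level.** Let $a=a(s)$ be the minimum of $h$, $x(s)$, and all $j-1$ such that some index demands attention at level $j$.

**Step 2: diagonalize.** For each $j>a$ and each $e$ exposed at level $j$, say with value $v$, prescribe the bits $1,v$ at the first two unwritten positions of $R_{j,e}$. Declare $e$ dead.

By (I2), the prescribed positions are distinct and lie in $F_a$. Extend $\sigma$ properly, through $c_a$-safe strings, until they have all been written. On $F_a$, write the prescribed bit, or 0 if none is prescribed. Outside $F_a$, use $d$ to choose a safe successor. Then delete all levels above $a$.

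**Step 3: commit.** For $n=0,\dots,s$ in turn, split $F_a$ into two infinite computable sets $F^0,F^1$, and put
$$P^b=\{y\in P_a:J^y(n)\ne b\}.$$
These two classes cover $P_a$. By Lemma 3(c), use $d$ to select $b$ such that $\sigma$ is $(F^b,P^b)$-safe. Replace $c_a$ by this condition, and record $b_{s,n}=b$.

**Step 4: add a level.** Effectively partition $\{t\in F_a:t\ge|\sigma|\}$ into infinite sets $F_{a+1},R_{a+1,0},R_{a+1,1},\dots$. Let $P_{a+1}$ consist of the $y\succ\sigma$ that are zero on the new traps and whose initial segments of length at least $|\sigma|$ are all $c_a$-safe. Set $h=a+1$.

The class $P_{a+1}$ is $\Pi^0_1$ by Lemma 3(a). Keeper wins the new game from $\sigma$ by playing 0 on the traps and choosing $c_a$-safe successors outside $F_a$. So the invariants hold at the new level.

They also persist at the retained levels. Step 2 keeps $\sigma$ safe at level $a$, and hence at all lower levels. Step 3 preserves safety and only shrinks $F_a$ and $P_a$.

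Let $p$ be the union of the strings $\sigma$. The whole construction is uniformly computable in $q$.

### 3.3 Verification

Let $i=\liminf x$.

**Claim 1.** $\liminf_s a(s)=i$.

Since $a(s)\le x(s)$, we have $\liminf a\le i$. Let $t_0$ be a settling time of $x$. An index demanding attention at a level $j\le i$ is smaller than $t_0$, and it dies at that stage. So there are only finitely many such demands. For all large $s$, it follows that
$$a(s+1)\ge\min\{a(s)+1,\,i\}.$$
Thus eventually $a(s)\ge i$, which proves the claim.

Fix $s_0$ with $a(s)\ge i$ for all $s\ge s_0$. From stage $s_0$ on, level $i$ exists and is never deleted.

**Claim 2.** $q\gg p$.

After stage $s_0$, the class $P_i$ only shrinks. By (I1), each of its successive values contains an extension of every later $\sigma$. Being closed, each contains $p$.

Given $n$, find $s\ge\max\{s_0,n\}$ with $a(s)=i$. Then $J^p(n)\ne b_{s,n}$. This defines a $q$-computable member of $\mathsf{DNC}_2(p)$.

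**Claim 3.** *Let $e\in\mathsf{Ind}(p,q)$.*

- *(a) If $e$ is ever exposed at level $j$, then $j\le i$.*
- *(b) If $i\ge1$, then $e$ is exposed at level $i$ at every sufficiently large stage.*
- *(c) We have $x(t)\ge i$ for all $t\ge e$.*

The index $e$ never dies, since Step 2 would then ensure $J^p(n_{j,e})=\Phi_e^{p\oplus q}(n_{j,e})$.

For (a), exposure persists as long as level $j$ is not deleted. If $j>i$, Claim 1 shows that the level is eventually deleted, and $e$ dies at that stage.

For (b), the number $n_{i,e}$ is fixed from stage $s_0$ on, and $\Phi_e^{p\oplus q}$ is total and binary-valued.

For (c), suppose $x(t)<i$ for some $t\ge e$. By (b), $e$ demands attention at level $i$ at all large stages. This forces $a(s)<i$ at those stages, contrary to Claim 1.

**Decoding.** Given $q$ and $e\in\mathsf{Ind}(p,q)$, search for $t\ge e$ such that either $x(t)=0$ or $e$ is exposed at level $x(t)$ at some stage. Output $x(t)$.

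The search ends because $i$ occurs infinitely often in $x$, using Claim 3(b) when $i\ge1$. By Claim 3(a) and (c), the output is $i$. This proves Proposition 2. ∎

### 3.4 Completion of the proof

For (1), Lemma 1 gives $\mathsf{Ind}\le_W f$. Every $z$ of PA degree computes some $d\in\mathsf{DNC}_2(\emptyset)$, so Proposition 2 gives $\mathsf{LI}\le_W^z\mathsf{Ind}$. The proposition is uniform in $d$, so $d$ can instead be obtained by an initial call to $\mathsf{WKL}$.

For (2), take $f=\mathsf{Ind}$. A $z$-computable reduction sends a computable instance of $\mathsf C_{\mathbb N}'$ to a $z$-computable pair $(p,q)$ with $q\gg p$. Hence $z$ has PA degree.

For (3), suppose first that $\mathsf C_{\mathbb N}'\le_W^c f$. Then $\mathsf{WKL}\le_W^c f*\mathsf{PA}$. Minimality follows as in Lemma 1, with $w\oplus p\oplus u$ in place of $p\oplus u$, where $w$ is the oracle of the given reduction.

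Conversely, suppose $\mathsf{DNC}_2\le_W^w f*\mathsf{PA}$. Applied to instances $w\oplus p$, the proof of Lemma 1 reduces the problem $(p,q)\mapsto\mathsf{Ind}(w\oplus p,q)$ to $f$, relative to $w$. Now relativize Proposition 2, using $\Pi^0_1(w)$ classes, $d\in\mathsf{DNC}_2(w)$, $q=w\oplus x\oplus d$, and $J^{w\oplus y}$ in place of $J^y$. This gives $\mathsf{LI}\le_W^{w\oplus d}f$. ∎

**Corollary 4.** *A first-order $f$ satisfies $\mathsf{WKL}\not\le_W^c f*\mathsf{PA}$ in each of these cases:*

- *(a) $f\le_W^c\mathsf{WKL}'$;*
- *(b) every instance of $f$ has a solution below a bound that depends continuously on the instance.*

Case (a) includes $\mathsf C_{\mathbb N}$ and the infinite pigeonhole principle. Case (b) includes $(\mathsf{LPO}^{(n)})^*$ for every $n$.

*Proof.* Otherwise $\mathsf{LI}\le_W^c f$, by the proof of Theorem A(3).

In case (a), we get $\mathsf{LI}\le_W^w\mathsf{WKL}'$ for some $w$. The tree assigned to $x\in2^{\mathbb N}$ is uniformly computable in $(w\oplus x)'$, and all its paths yield the answer $\liminf x$. By compactness, that answer is uniformly computable in $(w\oplus x)'$. So $\liminf$ is of Baire class one on $2^{\mathbb N}$. This is impossible, because it has no point of continuity.

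In case (b), let $K,H$ witness the reduction. On some cylinder, the bound for $K(x)$ is a constant $N$. Shrink the cylinder finitely many times so that each $H(\cdot,v)$, for $v\le N$, is constant or nowhere defined on it. Then $\mathsf{LI}$ takes only finitely many values on that cylinder, a contradiction. ∎

The first-order hypothesis in Theorem A cannot be dropped. Let $f(p,q)=\mathsf{DNC}_2(p)$ for $q\gg p$. Every instance computes a solution, so the minimality argument of Lemma 1 gives $\mathsf{PA}\equiv_W(f\to\mathsf{WKL})$. But $f\le_W\mathsf{WKL}$, so $\mathsf C_{\mathbb N}'\not\le_W^c f$ by the argument for case (a).

## 4. Proof of Theorem B

The upper bound was noted in Section 2. Say that a string $\sigma$ *kills* $e$ if $\Phi_e^\sigma(n)$ and $J(n)$ converge to the same value for some $n$.

### 4.1 The oracle $\emptyset''$ suffices

By the low basis theorem, fix a low $d\in\mathsf{DNC}_2(\emptyset)$. We build $q$ as a sequence of triples $(j,n,b)\in\mathbb N\times\mathbb N\times2$, calling $j$ the *label*.

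A *$j$-extension* of a string adds only triples with labels at least $j$. It is *honest* if every added triple $(j,n,b)$ with label exactly $j$ has $b=d(n)$. Every $(j+1)$-extension is therefore an honest $j$-extension.

We use the following observation.

> $(*)$ Let $E$ be finite. Suppose that for every choice of numbers $(n_e)_{e\in E}$, some $j$-extension of $\sigma$ makes all the $\Phi_e(n_e)$ converge. Then some $j$-extension of $\sigma$ kills every $e\in E$.

Indeed, by the simultaneous recursion theorem, choose the $n_e$ so that $J(n_e)=\Phi_e^\tau(n_e)$, where $\tau$ is the first $j$-extension found on which all these computations converge.

Call $e$ *$j$-partial at $\sigma$* if, for some $n$, no honest $j$-extension of $\sigma$ makes $\Phi_e(n)$ converge. Call $e$ *$j$-total at $\sigma$* if it is $j$-partial at no honest $j$-extension of $\sigma$.

Both properties persist under honest $j$-extensions, and both are decidable in $d''\equiv_T\emptyset''$. One of them can always be arranged by an honest $j$-extension. A finite set of $j$-total indices satisfies the hypothesis of $(*)$, since we can make their computations converge one after another.

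Given $x\in\operatorname{dom}\mathsf{LI}$, start with the empty string. At stage $s$, put $a=x(s)$ and use $\emptyset''$ to do the following.

1. For $j$ from $\max_{t\le s}x(t)$ down to $a+1$, pass to a $j$-extension killing every $e\le s$ that is currently $j$-total.
2. Pass to an honest $a$-extension at which every $e\le s$ is $a$-total or $a$-partial. Append $(a,n,d(n))$ for all $n\le s$.
3. For each $e\le s$ in turn, pass to an $(a+1)$-extension killing $e$, if there is one.

The whole stage is an honest $j$-extension for every $j\le a$. Let $i=\liminf x$. The triples with label $i$ in a suitable tail of the resulting sequence $q$ enumerate the graph of $d$. So $q$ has PA degree.

Given $e\in\mathsf{Ind}_0(q)$, search for $s\ge e$ such that $e$ is $x(s)$-total at the end of stage $s$. Output $x(s)$.

*The search ends.* At a sufficiently late stage with $x(s)=i$, the index $e$ cannot be $i$-partial, since all subsequent extensions are honest $i$-extensions.

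*The output is at most $i$.* Suppose $j=x(s)>i$, and let $t>s$ be least with $x(t)<j$. Until the turn of $j$ in step 1 of stage $t$, only honest $j$-extensions are made. So $e$ is still $j$-total then, and it is killed. This contradicts $e\in\mathsf{Ind}_0(q)$.

*The output is at least $i$.* Otherwise there is a last $t\ge e$ with $a=x(t)<i$. At the turn of $e$ in step 3 of stage $t$, no $(a+1)$-extension kills $e$. By $(*)$, there is an $n$ such that no $(a+1)$-extension makes $\Phi_e(n)$ converge. All later strings are such extensions, so $\Phi_e^q$ is partial, a contradiction.

Thus $\mathsf{LI}\le_W^{\emptyset''}\mathsf{Ind}_0$.

### 4.2 The oracle $\emptyset''$ is necessary

Let $K,H$ witness $\mathsf{LI}\le_W^z\mathsf{Ind}_0$. The sets
$$X_e=\{x\in2^{\mathbb N}:\liminf x=0\text{ and }e\in\mathsf{Ind}_0(K(x))\}$$
cover a comeager set. So some $X_{e_0}$ is dense in some cylinder $[\sigma]$. Put $x^*=\sigma1^\omega$ and choose $e_1\in\mathsf{Ind}_0(K(x^*))$.

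By density and continuity, whenever $\Phi_{e_0}^{K(x^*)}(n)$ converges, its value is binary and differs from $J(n)$.

Let $c(j)$ be an index for the following oracle machine. On input $n$, it runs two procedures in parallel and returns the first answer. One runs $\Phi_{e_0}(n)$. The other waits until the c.e. set $W_j$ has more than $n$ elements and then runs $\Phi_{e_1}(n)$.

If $W_j$ is infinite, then $c(j)\in\mathsf{Ind}_0(K(x^*))$. Hence $H(x^*,c(j))=1$.

Suppose $W_j$ is finite. For $x$ sufficiently close to $x^*$, the finitely many computations $\Phi_{e_1}^{K(x)}(n)$ with $n<|W_j|$ agree with those on $K(x^*)$. For such $x\in X_{e_0}$, we have $c(j)\in\mathsf{Ind}_0(K(x))$, and hence $H(x,c(j))=0$. By continuity, the machine for $H(x^*,c(j))$ cannot output 1.

Thus the $\Pi^0_2$-complete set $\{j:W_j\text{ is infinite}\}$ is c.e. in $z$. In particular, the complement of $\emptyset'$ is c.e. in $z$, so $\emptyset'\le_T z$. Every $\Sigma^0_2$ set is then c.e. in $z$ as well, and $\emptyset''\le_T z$ follows. ∎

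## 5. Proof of Theorem C

For $p\in2^{\mathbb N}$, let $A(p)=\{j:\exists t\ p\langle j,t\rangle=1\}$. Computing the characteristic function of $A(p)$ is the parallelization of $\mathsf{LPO}$, which is equivalent to $\lim$. Suppose $K_0,K_1,H$ reduce this problem to $f*\mathsf{COH}$.

Given $x\in2^{\mathbb N}$, we use $\emptyset''$ to compute both an instance $p$ and a cohesive set $C$ for $K_0(p)$. We arrange that $A(x)$ can be recovered from $A(p)$.

### 5.1 Coding into a generic sequence

Let $V_0,V_1,\dots$ enumerate the $\Sigma^0_2$ subsets of $\mathbb N^{<\mathbb N}$. A string *decides* $V$ if it has an initial segment in $V$ or has no extension in $V$. The oracle $\emptyset''$ recognizes deciding strings and finds deciding extensions. A sequence is *2-generic* if each $V_e$ is decided by one of its initial segments.

We alternate genericity and coding, as in Friedberg's jump inversion theorem, but with movable markers. Maintain a string $\eta$ and marked positions $a_0<\dots<a_{h-1}<|\eta|$. Start with the empty string and no markers. At stage $s$:

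1. Look for the least $n<h$ such that $\eta(a_n)=0$ and $x\langle n,t\rangle=1$ for some $t\le s$. If there is one, change $\eta(a_n)$ to $s+1$ and remove all markers after $a_n$.
2. Extend $\eta$ to decide $V_0,\dots,V_s$. Append a 0 and place the first unused marker on it.

Call the result $\eta_s$, so that $|\eta_s|>s$. Each entry changes at most once. Hence $y=\lim_s\eta_s$ exists pointwise.

Each marker is eventually placed permanently. This follows by induction, since a permanent marker causes at most one further change. A marker $a_n$ present after stage $s$ is permanent exactly when
$$\eta_s{\restriction}a_n\prec y. \tag{1}$$
This is because it is removed precisely when an earlier entry changes, and changes are never undone.

The stages at which permanent markers are placed show that $y$ is 2-generic. For the permanent position $a_n$, step 1 ensures
$$n\in A(x)\iff y(a_n)\ne0. \tag{2}$$

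Define $p$ by setting $p\langle j,t\rangle=1$ exactly when $y(j)=t+1$. This holds exactly when $\eta_{\max\{j,t\}}(j)=t+1$, since later changes only replace 0 by values greater than $t+1$. So $p$ is uniformly computable from $x\oplus\emptyset''$.

From $p$ and $A(p)$ we compute $y$. Using $x\oplus\emptyset''$, we then locate the permanent markers by (1) and compute $A(x)$ by (2).

### 5.2 Computing the cohesive set

Write $K_0(p)=(R_i)_i$. For a binary string $\rho$, put
$$R_\rho=\{c:R_i(c)=\rho(i)\text{ for all }i<|\rho|\}.$$
These sets are computed from $y$ by a fixed Turing functional.

Whether $R_\rho$ is infinite is uniformly decidable from $y\oplus\emptyset''$, by the usual argument for 2-generics. Let $V$ be the $\Sigma^0_2$ set of strings $\eta$ for which there is an $N$ such that no extension of $\eta$ makes the functional put a number greater than $N$ into $R_\rho$. Find an initial segment of $y$ that decides $V$.

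- If it has an initial segment in $V$, then $R_\rho$ is finite.
- If it has no extension in $V$, then for every $N$ the c.e. set of strings putting a number greater than $N$ into $R_\rho$ is dense above it. By genericity, $R_\rho$ is infinite.

Let $b\in2^{\mathbb N}$ be leftmost such that every $R_{b\restriction l}$ is infinite. Then $b$ is uniformly computable from $y\oplus\emptyset''$. Running this computation for $s$ steps on $\eta_s\oplus\emptyset''$, with default value 0, gives binary sequences $b_s$ converging pointwise to $b$. They are uniformly computable from $x\oplus\emptyset''$.

Define $c_0<c_1<\cdots$ as follows. At step $l$, search for $s\ge l$ and a number $c_l\in R_{b_s\restriction l}$ larger than all earlier choices. The search ends because $b_s{\restriction}l=b{\restriction}l$ for large $s$.

For each $i$, we have $R_i(c_l)=b(i)$ for almost all $l$. So $C=\{c_l:l\in\mathbb N\}$ is cohesive for $K_0(p)$. It is uniformly computable from $x\oplus\emptyset''$.

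### 5.3 The reduction

Apply $f$ to $K_1(p,C)$. From any answer $v$, the map $H(p,C,v)$ gives $A(p)$, and hence $A(x)$. Thus $\lim\le_W^{\emptyset''}f$.

Relativizing the proof shows that $\lim\le_W^w f*\mathsf{COH}$ implies $\lim\le_W^{w''}f$. The remaining assertions follow from the known reductions $\lim\le_W\mathsf{WKL}'\le_W\lim*\mathsf{COH}$ [2, 3]. ∎

## 6. Proof of Theorem D

Throughout this section, $m^{r-1}<k\le m^r$.

### 6.1 The upper bound

We analyze Friedberg's argument [7], in the form given in [5].

Let $g\in\mathsf{DNC}_k(p)$, and identify numbers below $m^r$ with $r$-tuples of numbers below $m$. Choose a computable $\ell$ such that
$$J^p(\ell(\vec n))=\bigl(J^p(n_0),\dots,J^p(n_{r-1})\bigr)$$
whenever all entries converge with values below $m$. Write $g(\ell(\vec n))=(g_0(\vec n),\dots,g_{r-1}(\vec n))$.

Call $u\in\mathbb N^j$ *matched* if it has an extension $\vec n\in\mathbb N^r$ with $J^p(n_h)\!\downarrow=g_h(\vec n)$ for all $j\le h<r$. This property is c.e. in $p\oplus g$. Every $r$-tuple is matched. The empty tuple is unmatched, because $g$ is diagonally non-computable.

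Let $i<r$ be least such that all tuples of length $i+1$ are matched. Any unmatched $u\in\mathbb N^i$ yields a $\mathsf{DNC}_m(p)$ function: on input $n$, find a witness $\vec n$ that $u^\frown n$ is matched, and output $g_i(\vec n)$. If this value equaled $J^p(n)$, then $u$ would be matched.

It remains to find $i$ and $u$. For $1\le j<r$, let $u_j[s]$ be the first $j$-tuple, in a fixed enumeration, not found to be matched within $s$ steps. Let $x(s)$ be the least $j<r-1$ with $u_{j+1}[s+1]\ne u_{j+1}[s]$, or $r-1$ if there is none.

Then $\liminf x=i$. If $t$ is a settling time and $i\ge1$, the tuple $u_i[t]$ never changes again, so it is unmatched. If $i=0$, use the empty tuple. Hence $\mathsf{DNC}_m\le_W\mathsf S_r*\mathsf{DNC}_k$.

### 6.2 Correct indices are settling times

**Proposition 5.** *There is a $\emptyset'$-computable map $x\mapsto g_x$ from $\{0,\dots,r-1\}^{\mathbb N}$ into $\mathsf{DNC}_k(\emptyset)$ such that every $e$ with $\Phi_e^{g_x}\in\mathsf{DNC}_m(\emptyset)$ is a settling time of $x$.*

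We use the bushy tree method (see [7, 8]), keeping exact track of the branching. Call $B\subseteq k^{<\mathbb N}$ *$b$-thin* if each string outside $B$ has at most $b$ immediate successors in $B$. A union of $m$ such sets is $mb$-thin.

**Lemma 6.** *Given a c.e. $b$-thin set $B$, a string $\sigma\notin B$ and a finite set $E$ of indices, $\emptyset'$ uniformly finds one of the following:*

- *(i) an $e\in E$ and an extension $\tau\notin B$ of $\sigma$ that kills $e$;*
- *(ii) a number $n$ and a c.e. $mb$-thin set $B^+\supseteq B$ such that $\sigma\notin B^+$ and $B^+$ contains every $\tau$ with $\Phi_e^\tau(n)\!\downarrow<m$ for some $e\in E$.*

*Proof.* For $v<m$, let $G_{n,v}=\{\tau:\exists e\in E\ \Phi_e^\tau(n)\!\downarrow=v\}$. Let $B_{n,v}$ be the closure of $B\cup G_{n,v}$ under adding any string with at least $b+1$ immediate successors already present. These sets are $b$-thin and uniformly c.e.

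By the recursion theorem, choose $n$ such that $J(n)$ is the first $v$ for which $\sigma$ is found in $B_{n,v}$, and diverges if there is none. If $J(n)$ diverges, then $B^+=\bigcup_{v<m}B_{n,v}$ satisfies (ii).

Suppose $J(n)=v$. Every member of $B_{n,v}\setminus B$ has an extension in $G_{n,v}\setminus B$. This follows by induction on the closure, because among $b+1$ successors of a string outside $B$, at least one is outside $B$. Applying this to $\sigma$ gives (i). The oracle $\emptyset'$ decides which case holds and finds the extension. ∎

*Proof of Proposition 5.* Let $D_0$ be the set of $\tau\in k^{<\mathbb N}$ with $\tau(n)=J(n)$ for some $n<|\tau|$. It is c.e. and 1-thin.

Maintain c.e. sets $D_0\subseteq D_1\subseteq\dots\subseteq D_{r-1}$, where $D_j$ is $m^j$-thin, and a string $\sigma\notin D_{r-1}$. Initially all the sets equal $D_0$ and $\sigma$ is empty.

At stage $s$, put $a=x(s)$. If $a<r-1$, start with $E=\{0,\dots,s\}$ and apply Lemma 6 to $D_a$, $\sigma$ and $E$.

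- In case (i), replace $\sigma$ by $\tau$, remove $e$ from $E$, and repeat.
- After finitely many repetitions, case (ii) occurs. Set $D_j=B^+$ for every $j>a$. This restores the invariants.

Whatever the value of $a$, finish the stage by extending $\sigma$ by one symbol while staying outside $D_{r-1}$. This is possible because $m^{r-1}<k$.

The union $g_x$ of the strings lies in $\mathsf{DNC}_k(\emptyset)$. Suppose $\Phi_e^{g_x}\in\mathsf{DNC}_m(\emptyset)$ but $e$ is not a settling time. Put $i=\liminf x$, and let $s\ge e$ be the last stage with $x(s)<i$.

The index $e$ is never killed, so it belongs to $E$ when case (ii) occurs at stage $s$. From then on $D_i=B^+$, and all later strings avoid this set. Hence $\Phi_e^{g_x}(n)$ does not converge to a value below $m$, a contradiction. ∎

### 6.3 Completion of the proof

Suppose $K_0,K_1,H$ witness $\mathsf{DNC}_m\le_W f*\mathsf{DNC}_k$, with $f$ first-order. Since $K_0(\emptyset)$ is computable, each $g\in\mathsf{DNC}_k(\emptyset)$ uniformly computes a member of $\mathsf{DNC}_k(K_0(\emptyset))$. As in Lemma 1, we obtain:

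> $(**)$ From $g\in\mathsf{DNC}_k(\emptyset)$ one can uniformly compute an instance of $f$. A fixed total computable function sends each of its solutions to an $e$ with $\Phi_e^g\in\mathsf{DNC}_m(\emptyset)$.

Applying $(**)$ to $g_x$ gives a settling time $e$ of $x$. Then $\liminf x=\min_{s\ge e}x(s)$, which $\mathsf C_{\mathbb N}$ computes. Together with Section 6.1, this proves (1).

For (2), Section 6.1 gives (a)⇒(b), and (c)⇒(d) is trivial.

**(b)⇒(c).** Use $(**)$ with $f=\mathsf S_l$. Learner $i<l$ simulates the computation of the $\mathsf S_l$-instance. It takes the least $t$ such that it has seen no value below $i$ at a position at least $t$, and outputs the index associated with the answer $(i,t)$. The learner for which $i$ is the true limit inferior converges to a correct index.

**(d)⇒(a).** Suppose $l<r$ learners succeed. We construct strings $\sigma_0\preceq\dots\preceq\sigma_l$ such that $j$ fixed learners fail on $g_x$ for every $x$ in
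$$X_j=\sigma_j{}^\frown\{j,\dots,r-1\}^{\mathbb N}.$$
Start with $\sigma_0$ empty. For $j<l$, the compact space $X_j$ is covered by the countably many closed sets
$$\{x\in X_j:\lambda(g_x{\restriction}s)=e\text{ for all }s\ge t\},$$
where $e,t\in\mathbb N$ and $\lambda$ is one of the remaining learners. By the Baire category theorem, one of these contains a relative cylinder $\tau^\frown\{j,\dots,r-1\}^{\mathbb N}$ with $\tau\succeq\sigma_j$.

Let $\sigma_{j+1}$ be $\tau$ followed by $e+1$ copies of $j$. For every $x\in X_{j+1}$, the learner $\lambda$ converges to $e$ on $g_x$, but $e$ is not a settling time of $x$. By Proposition 5, this learner fails too.

Since $l<r$, the set $X_l$ is nonempty. For $x\in X_l$, all the learners fail on $g_x$, a contradiction. Hence $l\ge r$, that is, $k\le m^l$. ∎
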